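\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact roughness of circular fluid invasion into a correlated disordered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluid injected at one point of a porous layer spreads behind a rough circular front. Lin, Yun, and Hong described this front by a linear, area-conserving equation with a fitted noise spectrum, and suggested that circular patterns obey no power law. We start instead from Darcy's law and solve the nonlinear moving-boundary problem at large radius. The quenched porosity and permeability have any finite contrast and are functions of a Gaussian field with correlations $|x|^{-2s}$, $0<s<1$. For uniform capillary pressure we prove that the width over an arc of length $L$ is asymptotic to $AL^{1-s}$ at all intermediate scales in almost every sample, with $A$ in closed form. The entire noise spectrum is derived as well. If $s<1/2$, this spectrum survives bounded capillary disorder at constant front speed.
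\end{abstract}

\maketitle

The roughening of fluid fronts is a classic problem of surface growth. Planar experiments on bead packs find a width $w\sim L^\alpha$ \cite{rubio}, and scaling has also been reported for radial imbibition \cite{radial}. Lin, Yun, and Hong \cite{lin} stressed that a theory of circular invasion must conserve the fluid volume. They postulated a linear equation for the squared radius and fitted its initial spectrum to their data. They found no power law, and conjectured that this is common to all circular patterns.

Other theories leave the question open (see Tab.~\ref{tab}). Linear growth equations have been solved on expanding domains \cite{escudero}, but they contain no fluid transport. Equations derived from Darcy's law rest on an expansion in weak disorder \cite{paune,tart}. For the nonlinear flow, homogenization \cite{kim} shows that the front becomes round \cite{pozar}, and there are upper bounds on the deviations of such free boundaries \cite{ak,af}. These results give neither an exponent nor a spectrum.

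\begin{table}[htbp]
\caption{Theories of the interface width.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Work & Dynamics & Disorder & Result\\ \hline
Lin \emph{et al.} \cite{lin} & postulated, linear & fitted spectrum & no power law\\
Paun\'e, Casademunt \cite{paune} & Darcy, planar & weak, short range & $\alpha=0$ at large scales\\
Po\v{z}\'ar \cite{pozar} & Darcy, nonlinear & porosity & width $\ll$ radius\\
Aleksanyan, Kuusi \cite{ak} & obstacle problem & permeability & large-scale flatness bound\\
This work & Darcy, nonlinear & both, long range & exponent, amplitude, spectrum\\
\end{tabular}
\end{ruledtabular}
\end{table}

In this Letter we obtain both, for media with long-range correlations. Correlated noise is known to change the exponents of local growth models \cite{medina}. Here the flow is nonlocal, the disorder is not weak, and the front may form overhangs and enclose dry patches. We show that on large scales it nevertheless responds linearly to the medium, with two renormalized coefficients.

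Let $\phi(x)$ be the porosity, $k(x)$ the permeability, and $\mathcal L=\nabla\cdot k\nabla$. The wet region $\Omega$ is initially empty and is fed at the origin at a rate $Q(t)$. Darcy's law and volume conservation give $\partial_t(\phi1_\Omega)=\mathcal Lp+Q\delta_0$. Until the last part of the Letter the capillary pressure is uniform, so that we may set $p=0$ on the front and outside it. The mean porosity and the effective permeability are taken as units, and $\pi R^2=\int_0^tQ\,dt$. As usual \cite{ej}, the flow is defined through $u=\int_0^tp\,dt$, the unique compactly supported solution of
\begin{equation}
u\ge0,\qquad \mathcal Lu=\phi1_\Omega-\pi R^2\delta_0,\qquad \Omega=\{u>0\}.\label{obs}
\end{equation}
In a uniform medium $\Omega$ is the disk $B_R$ and
\[
u=U_R=\Big[\tfrac14(|x|^2-R^2)+\tfrac12R^2\ln(R/|x|)\Big]1_{B_R}.
\]
Let $r(\theta)e^{i\theta}$ be a point of $\partial\Omega$. If a ray contains several such points, any measurable choice will do. Following Ref.~\cite{lin}, we write
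\begin{equation}
r^2(\theta)=a_0+\sum_{l\ge1}(a_l\cos l\theta+b_l\sin l\theta).
\end{equation}
We define $w^2$ as the variance of $r$ within a window of angle $\Delta\theta=2\pi/N$, averaged over the $N$ windows. The arc length is $L=R\Delta\theta$.

The medium is $\phi=\phi_0(G)$, $k=k_0(G)$. The functions $\phi_0,k_0$ have two bounded continuous derivatives and take values in $[\Lambda^{-1},\Lambda]$, with $\Lambda$ arbitrary. The field $G$ is centered, stationary, isotropic, and Gaussian, with a smooth covariance $c>0$ such that
\begin{equation}
|x|^{2s}c(x)\to1\quad(|x|\to\infty),\qquad 0<s<1,\qquad \alpha\equiv1-s.
\end{equation}
As in Ref.~\cite{dfg}, we require $|\nabla c|\le C(1+|x|)^{-2s-1}$ and $c=c_0*c_0$ with $|c_0|\le C(1+|x|)^{-1-s}$. An example is $c_0\propto(1+|x|^2)^{-(1+s)/2}$. Let $E_i=e_i+\nabla\chi_i$ be the stationary field of mean $e_i$ with $\nabla\cdot kE_i=0$. The two coefficients are
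\begin{equation}
\lambda=\langle\phi_0'(G)\rangle,\qquad \mu=\langle k_0'(G)|E_1|^2\rangle .
\end{equation}
We assume that they do not both vanish, which holds if $\phi_0'>0$ or $k_0'>0$.

Our first result concerns a single sample. For every $\varepsilon>0$, with probability one as $R\to\infty$,
\begin{equation}
w=[A+o(1)]\,L^\alpha,\qquad
A^2=\frac{\lambda^2+(1+2\alpha)(\lambda-\mu)^2}{8\alpha^2(1+\alpha)^2(1+2\alpha)},\label{main}
\end{equation}
uniformly for $R^\varepsilon\le L\le R^{1-\varepsilon}$.

Our second result concerns the whole pattern. The profile $(r-R)/R^\alpha$ converges in law, in the uniform norm, to a continuous Gaussian process. The coefficients $a_l/R^{1+\alpha}$ and $b_l/R^{1+\alpha}$, $l\ge1$, become independent centered Gaussians of variance
\begin{equation}
z_l^2=4\lambda_lS_{l,1}\Big(\frac{\lambda_l}{l+\alpha+1}-\frac{\mu_l}{l+\alpha}\Big)
-4\mu_lS_{l,0}\Big(\frac{\lambda_l}{l+\alpha}-\frac{\mu_l}{l+\alpha-1}\Big),\label{spec}
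\end{equation}
where
\[
\mu_l=\frac{\mu l}2,\qquad \lambda_l=\lambda+\mu_l,\qquad
S_{l,j}=\sum_{n\ge0}\frac{s_ns_{n+l}}{n+l+j},\qquad s_n=\frac{\Gamma(n+s)}{n!\,\Gamma(s)}.
\]
The noise spectrum, which had to be fitted in Ref.~\cite{lin}, is therefore $\zeta_l=z_lR^{1+\alpha}$. To prove these results we first average the medium, then bound the roughness at every scale, then linearize an exact conservation law, and finally compute Gaussian averages.

We begin with the medium. Put $\eta=\phi-1$, let $J$ be the rotation by $90^\circ$, and sum over repeated indices. Define the potentials $\Phi=(\chi,\sigma,g)$ and the homogenization commutator $\Xi$ \cite{dgo} by
\begin{equation}
kE_i=e_i+J\nabla\sigma_i,\qquad \nabla\cdot g=\eta,\qquad \Xi_i=(k-1)E_i=J\nabla\sigma_i-\nabla\chi_i.\label{pot}
\end{equation}
Two kinds of bound are used. We write $a\lesssim b$ if $\langle|a|^n\rangle^{1/n}\le C_nb$ for every $n$. We write $a\preceq b$, or $a=O_*(b)$, if for each $\varepsilon>0$, almost surely, $|a|\le R^\varepsilon b$ for all large $R$. The latter bound is uniform over all points, scales, and test functions in $B_{100R}$. By Markov's inequality and the Borel--Cantelli lemma, $\lesssim$ implies $\preceq$ for any family of polynomially many variables.

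Set $q=2/(1+\alpha)\in(1,2)$ and $\|f\|_c^2=\iint c(x-y)f(x)f(y)$. The Hardy--Littlewood--Sobolev inequality gives $\|f\|_c\le C\|f\|_{L^q}$. The Gaussian Poincar\'e inequality states that $\mathcal F-\langle\mathcal F\rangle\lesssim b$ whenever $\|\delta\mathcal F/\delta G\|_c\lesssim b$. We also need two results of Refs.~\cite{gno,do}, in the form collected in Sec.~2.2 of Ref.~\cite{dfg}. The first, combined with the local Schauder estimate, reads
\begin{equation}
\sup_{B_1(x)}|\nabla\chi|\lesssim1,\qquad (\chi,\sigma)(x)-(\chi,\sigma)(y)\lesssim|x-y|^\alpha.\label{corr}
\end{equation}
The second concerns the finite-energy solution of $-\mathcal Lv=\nabla\cdot F$ in the plane. If $\sup_{B_1(x)}|F|\lesssim f(x)$, then $\int\langle\|\nabla v\|^n_{L^2(B_1(x))}\rangle^{q/n}dx\le C_n\int f^q$. With Eq.~(\ref{corr}) and the H\"older and Minkowski inequalities, this gives
\begin{equation}
\|\nabla v\cdot E_i\|_{L^q}\lesssim\|f\|_{L^q}.\label{cz}
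\end{equation}

We take $g=\nabla\Delta^{-1}\eta$, up to a constant. Its increment between $x$ and $y$ is the integral of $\eta$ against a kernel of $L^q$ norm $C|x-y|^\alpha$, so it is $\lesssim|x-y|^\alpha$ too. Kolmogorov's chaining argument, with local elliptic regularity below unit distance, yields
\begin{equation}
|\Phi(x)-\Phi(y)|\le M|x-y|^\alpha\quad\text{in }B_{100R},\qquad 1\le M\preceq1.\label{H1}
\end{equation}
Next let $Z$ be $\eta-\lambda G$ or a component of $\Xi_i-\mu Ge_i$, and put $\nu=\alpha s/2$. We claim that
\begin{equation}
\int Zf\preceq\rho^{\alpha-\nu}\int|\nabla f|\label{H2}
\end{equation}
for all $f$ of bounded variation supported in a disk of radius $\rho\ge1$.

To see this, vary the equation for $\chi_i$. With $F$ held fixed, the derivative of $\int F\cdot\nabla\chi_i$ with respect to $G$ is $k_0'\nabla v\cdot E_i$. Let $Y$ be $\phi_0'(G)-\lambda$ or $k_0'(G)E_i\cdot E_j-\mu\delta_{ij}$. Both are centered, the latter by isotropy. The Poincar\'e inequality and Eq.~(\ref{cz}) give $\int fY\lesssim\|f^*\|_{L^q}$, where $f^*(x)=\sup_{B_1(x)}|f|$. Take a smooth bump $\psi$ of unit height and radius $\ell\ge1$, and apply this bound to $f=c(x-\cdot)\psi$. We find
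\[
\|\psi Y\|_c^2=\int\psi Y\,[c*(\psi Y)]\lesssim\ell^2\big(\ell^{1+\alpha-2s}+\ln2\ell\big)\le C\ell^{2(1+\alpha-\nu)}.
\]
For the porosity, the derivative of $\int\psi Z$ is exactly $\psi Y$. For the commutator we use
\begin{equation}
(k-1)e_j=J\nabla\sigma_j-k\nabla\chi_j\label{kid}
\end{equation}
and integrate by parts, as in Sec.~3 of Ref.~\cite{dfg}. The derivative is then $\psi Y+k_0'E_i\cdot(\chi_j\nabla\psi+\nabla v)$, where $v$ corresponds to $F=(k\chi_j-\sigma_jJ)\nabla\psi$. We let $\chi,\sigma$ vanish at the center of the bump. By Eqs.~(\ref{corr}) and (\ref{cz}), the extra term has $L^q$ norm $\lesssim\ell^{1+\alpha-s}$. Since $\langle Z\rangle=0$, in both cases $\int\psi Z\lesssim\ell^{1+\alpha-\nu}$.

For an even mollifier $\omega_\ell$ it follows that $Z*\omega_\ell\preceq\ell^{\alpha-1-\nu}$, first on a grid of mesh $R^{-2}$ and then everywhere, because $Z\preceq1$. Now telescope $f*\omega_\ell*\omega_\ell$ over dyadic $\ell$ from $1$ to $\rho$, as in Ref.~\cite{cz}. A step contributes $\int[Z*(\omega_\ell+\omega_{2\ell})][f*(\omega_\ell-\omega_{2\ell})]\preceq\ell^{\alpha-\nu}\int|\nabla f|$, and the two end terms obey the same bound. The sum is Eq.~(\ref{H2}).

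We now bound the roughness, using only Eq.~(\ref{H1}). Rescaling by $\rho$ will mean dividing lengths and $\Phi$ by $\rho$, and $u$ by $\rho^2$. After subtraction of a constant, $\Phi$ is then $O(\kappa)$ on a disk of unit size, with $\kappa=M\rho^{-s}$. We use the standard estimates for uniformly elliptic equations \cite{gt}. We also use nondegeneracy \cite{bh}: if $x\in\overline\Omega$ and $B_\rho(x)$ avoids the source, then $\sup_{B_\rho(x)}u\ge\rho^2/C$, with $C=C(\Lambda)$.

Equation (\ref{pot}) implies the identity
\begin{equation}
\mathcal L(\bar v+\chi_i\partial_i\bar v)=\Delta\bar v+\nabla\cdot[(k\chi_i-\sigma_iJ)\nabla\partial_i\bar v].\label{two}
\end{equation}
Suppose that $\mathcal Lv$ equals $\Delta\bar v$ or $\Delta\bar v+\eta$ in the disk, with $v=\bar v$ on its boundary. The maximum estimate for $v-\bar v-\chi_i\partial_i\bar v$ gives
\begin{equation}
|v-\bar v|\le C\kappa(1+\|\bar v\|_{W^{2,4}}).\label{hom}
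\end{equation}
Call a rescaled translate $P$ of $U_R$ a profile. Let $\tilde P$ solve $\mathcal L\tilde P=\Delta P+\eta$ with the boundary values of $P$. If $P$ and $u$ have the same source in the disk, or none, then
\[
\mathcal L(u-\tilde P)=1_{\{P=0\}}-\phi1_{\{u=0\}}.
\]
Suppose that $\tilde P\ge-m$ everywhere and that $\tilde P\le m$ where $P=0$. Then $u-\tilde P>m$ forces $u>0$, and $u-\tilde P<-m$ forces $P>0$. Hence
\begin{equation}
\mathcal L\,(|u-\tilde P|-m)_+\ge0.\label{sub}
\end{equation}

First rescale by $R$, take $P=U_1$, and solve Eq.~(\ref{obs}) in $B_2$ with zero boundary values. The source is handled by duality. Given $\|f\|_{L^4}=1$, let $\mathcal Lv=\Delta\bar v=f$ with zero boundary values. By Eq.~(\ref{hom}),
\[
\int(\tilde P-P)f=\int(v-\bar v)\Delta P-\int g\cdot\nabla v=O(\kappa).
\]
Thus $\|\tilde P-P\|_{L^{4/3}}\le C\kappa$. Equation (\ref{two}) and the local maximum estimate improve this to $|\tilde P-P|\le C\kappa$ outside any fixed disk around the source. If that disk is small, $\tilde P>0$ inside it, since $\mathcal L\tilde P\le\Lambda$ and the boundary values are large. Equation (\ref{sub}) now gives $|u-\tilde P|\le C\kappa$. By nondegeneracy $u$ vanishes near $|x|=3/2$, and by the maximum principle also beyond. It is therefore the solution in the whole plane. In the original units,
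\begin{equation}
\sup_{|x|\ge R/4}|u-U_R|+R^{-2}\int|u-U_R|\le CMR^{1+\alpha}.\label{glob}
\end{equation}

We carry this bound to smaller scales by a compactness argument in the spirit of Refs.~\cite{al,ak}. The error must stay linear in $\kappa$, so we compare with circular profiles, which introduce no curvature error. The claim is that there are constants $\vartheta,\epsilon_*\in(0,1/4)$ and $C$, depending only on $\Lambda$, with the following property. Let $x_0\in\partial\Omega$, $\rho\le\epsilon_*R$, and $\kappa/\epsilon_*\le\epsilon\le\epsilon_*$. Rescale by $\rho$ and move $x_0$ to the origin. Then
\begin{equation}
|u-P|\le\epsilon\ \text{ in }B_1\quad\Longrightarrow\quad |u-P'|\le\epsilon\vartheta^2\ \text{ in }B_\vartheta,\label{flat}
\end{equation}
where $P'$ is obtained from the profile $P$ by a normal translation and a rotation about $x_0$, both of size at most $C\epsilon$.

If no $\epsilon_*$ worked, there would be counterexamples along which $\epsilon$, $\kappa/\epsilon$, and $\rho/R$ tend to zero. Since $u(0)=0$ and $u$ is nondegenerate, the circle of $P$ passes within $C\sqrt\epsilon$ of the origin. In suitable axes, therefore, $P\to\frac12(x_2)_+^2$ in $C^1$, with bounded second derivatives. By Eq.~(\ref{hom}), $\tilde P-P=o(\epsilon)$, so $v=(u-\tilde P)/\epsilon$ is bounded by $1+o(1)$.

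In $B_{3/4}$ both $u$ and $P$ are positive for $x_2>o(1)$, and both vanish for $x_2<-o(1)$. In the upper region $\mathcal Lv=0$, so the functions $v$ are locally equicontinuous there. By Eq.~(\ref{sub}), $(|v|-o(1))_+$ is a subsolution that vanishes in the lower region. De Giorgi's oscillation estimate then gives $|v|\le C(x_2)_+^{b}+o(1)$ in $B_{1/2}$, for some $b>0$. A subsequence thus converges uniformly in $B_{1/2}$ to a continuous function $v_\infty$ that vanishes for $x_2\le0$.

For a test function $\psi$ supported in $x_2>0$, Eq.~(\ref{two}) and Caccioppoli's inequality give
\[
\int v\,\Delta\psi=\int\nabla v\cdot(k\chi_i-\sigma_iJ)\nabla\partial_i\psi\to0.
\]
So $v_\infty$ is harmonic there. By odd reflection, $|v_\infty-(c_1+c_2x_1)(x_2)_+|\le C_0|x|^3$ in $B_{1/4}$, where $|c_1|,|c_2|\le C_0$ and $C_0>2$ is absolute. Translating $P$ by $\epsilon c_1$ and rotating it by $\epsilon c_2$ adds $\epsilon(c_1+c_2x_1)(x_2)_++o(\epsilon)$ to it. With $\vartheta=1/(2C_0)$ we get $|u-P'|\le\epsilon[\vartheta^2/2+o(1)]$ in $B_\vartheta$. This contradiction proves Eq.~(\ref{flat}).

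Now iterate at the radii $\rho_j=\vartheta^j\epsilon_*R$, with $\epsilon_j=C_1M\rho_j^{-s}$ and $C_1$ large. Equation (\ref{glob}) starts the iteration with $P_0=U_R$. Since $\epsilon_j$ increases with $j$, each step supplies the hypothesis of the next. We stop at the last $j$ with $\epsilon_j\le\epsilon_*$, where $\rho_j\preceq1$. Summing the rotations from the largest scale shows that the normal of $P_j$ is within $C\epsilon_j$ of the radial direction at $x_0$. Summing the translations from the smallest scale shows that its circle passes within $C\epsilon_j\rho_j\preceq\rho_j^\alpha$ of $x_0$.

In particular, $r_0=|x_0|$ obeys $r_0-R\preceq R^\alpha$. Changing the radius of a profile through $x_0$ from $R$ to $r_0$, with the tangent fixed, alters it by at most $C\rho_j^2|r_0-R|/R\preceq\rho_j^{1+\alpha}$ on $B_{\rho_j}(x_0)$. Together with Eq.~(\ref{glob}), these bounds give
\begin{equation}
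u(x)-U_{r_0}(x)\preceq(1+|x-x_0|)^{1+\alpha},\qquad |x|\ge R/4.\label{loc}
\end{equation}
Take a second front point $x_1$, with $r_1=|x_1|$ and $\rho=1+|x_1-x_0|\le R/4$. At a nearby point of radius $\min(r_0,r_1)-\rho$ we have $|U_{r_0}-U_{r_1}|\ge\rho|r_0-r_1|$. Applying Eq.~(\ref{loc}) to both front points gives $r_0-r_1\preceq\rho^\alpha$. For $\rho>R/4$ this is already known. Since $\alpha<1$, any two front points, even on the same ray, satisfy
\begin{equation}
r_1-r_0\preceq(1+R|\theta_1-\theta_0|)^\alpha.\label{hold}
\end{equation}

We can now linearize. Fix a front point $x_0$, and put $B=B_{r_0}$, $U=U_{r_0}$, and $h=r-r_0$, regarded as a function on $\partial B$. Define
\[
T(\psi)=\int(\phi1_\Omega-1_B)\psi+\int(k-1)\nabla u\cdot\nabla\psi.
\]
If $H$ is harmonic near $\overline\Omega\cup\overline B$, Eq.~(\ref{obs}) and the mean value property give exactly
\begin{equation}
T(H)=\pi(R^2-r_0^2)H(0).\label{rich}
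\end{equation}
This is a heterogeneous form of Richardson's conservation laws \cite{rich}, whose discrete analog governs the fluctuations of internal diffusion-limited aggregation \cite{jls}. Volume conservation is only the case $H=1$.

Let $\psi$ be supported in $B_\rho(x_0)$, $1\le\rho\le20R$, with $|\nabla^j\psi|\le\rho^{-j}$ for $0\le j\le3$. We claim that
\begin{equation}
T(\psi)=\oint_{\partial B}h\psi+\int_BG\,(\lambda\psi+\mu\nabla U\cdot\nabla\psi)+O_*(\rho^{1+\alpha-\nu}).\label{lin}
\end{equation}
Write $\phi1_\Omega-1_B=(1_\Omega-1_B)+\eta(1_\Omega-1_B)+\eta1_B$. By Eq.~(\ref{hold}), $h\preceq\rho^\alpha$ at the relevant angles, and each ray changes from wet to dry within a length $O_*(1)$. The first term therefore gives $\oint h\psi+O_*(\rho+\rho^{2\alpha})$.

For the second term, cut the region into $O(\rho/\ell)$ sectors of arc length $\ell\simeq\rho^\alpha$. In each one, $1_\Omega-1_B$ agrees with the signed indicator of a polar rectangle of size $O_*(\ell)$, except on an area $O_*(\ell^{1+\alpha})$. The integral of $\eta\psi$ over the rectangle is also $O_*(\ell^{1+\alpha})$, by the divergence theorem and Eq.~(\ref{H1}). Hence
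\begin{equation}
\int\eta(1_\Omega-1_B)\psi\preceq\rho^{1+\alpha^2}.\label{sector}
\end{equation}
In the third term, Eq.~(\ref{H2}) replaces $\eta$ by $\lambda G$. All these errors fit into Eq.~(\ref{lin}).

The permeability term remains. Rescale by $\rho$, let $\Phi(x_0)=0$, and put $F=k\nabla u$ and $\epsilon=\rho^{-s}$. On $B_2(x_0)$ we have $\|\Phi\|_{C^\alpha}\preceq\epsilon$, and $\|u-U\|_{L^1}\preceq\epsilon$ by Eqs.~(\ref{glob}) and (\ref{loc}). The measures $\nabla u$, $\nabla U$, $\nabla\cdot F$, and $\Delta U$ have mass $O_*(1)$ there. For $\nabla u$ this follows from Caccioppoli's inequality if $\rho\le R/8$, and otherwise from the $W^{1,1}$ bound for equations with measure data \cite{lsw}. Equation (\ref{kid}) gives, for any test field $f$,
\begin{equation}
\int(k-1)\nabla u\cdot f=\int\big[\chi_jf_j\nabla\cdot F+\chi_j\nabla f_j\cdot F-\sigma_jJ\nabla f_j\cdot\nabla u\big].\label{ibp}
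\end{equation}
So $F-\nabla u$ is $O_*(\epsilon)$ when tested against unit $C^1$ fields, and the same is true of $\nabla u-\nabla U$. The three differences $\nabla u-\nabla U$, $F-\nabla U$, and $\nabla\cdot F-\Delta U$ are thus $O_*(\epsilon)$ against $C^2$ and $O_*(1)$ against $C^0$. Mollifying the test function at scale $\epsilon^{1/2}$ shows that they are $O_*(\epsilon^{\alpha/2})$ against $C^\alpha$.

For $f=\nabla\psi$ we may therefore replace both $F$ and $\nabla u$ by $\nabla U$ on the right of Eq.~(\ref{ibp}). The cost is $O_*(\epsilon^{1+\alpha/2})$, which is $O_*(\rho^{1+\alpha-\nu})$ in the original units. Integrating back by parts leaves $\int\partial_j\psi\,\Xi_j\cdot\nabla U$, and Eq.~(\ref{H2}) replaces $\Xi_j$ by $\mu Ge_j$. When $\rho$ is of order $R$, we first remove a unit disk around the source. That disk contributes $O_*(R)$, and the remaining test function has variation $O(R\ln R)$. This proves Eq.~(\ref{lin}).

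The response of the front can now be written down. Let $\Pi(y,x)=(|y|^2-|x|^2)/(2\pi|y||y-x|^2)$ be the Poisson kernel, and define the Gaussian field
\begin{equation}
X(y)=-\int K(y,x)G(x)\,d^2x,\qquad K=\big(\lambda\Pi+\mu\nabla U_{|y|}\cdot\nabla_x\Pi\big)1_{|x|<|y|}.\label{X}
\end{equation}
For harmonic $\psi$, the area integral in Eq.~(\ref{lin}) equals $-\oint X\psi$. For $|x|<|y|$, direct differentiation gives
\begin{equation}
|K|\le\frac C{|x-y|}+\frac C{|x|},\qquad |\nabla_yK|\le\frac C{|x-y|^2}+\frac C{|x||y|}.\label{K}
\end{equation}
To compare two points $y,y'$, use the first bound within $2|y-y'|$ of $y$ and between the two circles, and the second bound elsewhere. The result is $\|K(y,\cdot)-K(y',\cdot)\|_{L^q}\le C|y-y'|^\alpha$. The increments of $X$ are therefore $\lesssim|y-y'|^\alpha$ and $\preceq(1+|y-y'|)^\alpha$.

Take an angle $\theta_1$ and a length $d$ with $1+R|\theta_1-\theta_0|\le d\le4R$. Put $\gamma=\nu/5$ and $\ell=d^{1-\gamma}$. In complex notation, let
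\[
H_i(x)=\frac1{2\pi r_0}\,{\rm Re}\,\frac{y_i+x}{y_i-x},\qquad y_i=(r_0+\ell)e^{i\theta_i},\qquad i=0,1.
\]
On $\partial B$, $H_i$ is a probability density of width $\ell$ with inverse-square tails. So $\oint(h-X)H_i$ equals $h-X$ at $\theta_i$, up to $O_*(\ell^\alpha)$.

If $d$ exceeds a fixed positive power of $R$, Eq.~(\ref{hold}) keeps the poles at least $\ell/2$ from $\Omega$, because $1-\gamma>\alpha$. We cut off $H=H_1-H_0$ within $\ell/4$ of the poles and outside $B_{3R}$. It then satisfies
\[
|\nabla^jH|\le Cd^{1+4\gamma}(d+|x-x_0|)^{-2-j},\qquad 0\le j\le3.
\]
Split $H$ into dyadic pieces around $x_0$ and apply Eq.~(\ref{lin}) to each. The errors add up to $\sum_{\rho\ge d}d^{1+4\gamma}\rho^{\alpha-1-\nu}\le Cd^{\alpha-\gamma}$. Since $H(0)=0$, Eq.~(\ref{rich}) yields
\begin{equation}
r(\theta_1)-r(\theta_0)=X(r_0e^{i\theta_1})-X(r_0e^{i\theta_0})+O_*\big(d^{\alpha(1-\gamma)}\big).\label{local}
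\end{equation}
The fixed power of $R$ was arbitrary, so the increment bounds on $r$ and $X$ extend this to all $d\ge1$.

The same argument with $d=R$ and $H=H_0$ gives $-X(x_0)=(R^2-r_0^2)/(2r_0)+O_*(R^{\alpha(1-\gamma)})$. Since $r_0-R\preceq R^\alpha$, this becomes
\begin{equation}
r(\theta)=R+X(Re^{i\theta})+O_*\big(R^{\alpha(1-\gamma)}\big).\label{global}
\end{equation}
Equations (\ref{local}) and (\ref{global}) determine the nonlinear front to leading order at every large scale, sample by sample.

Only Gaussian averages are left. By dominated convergence, the covariance of $R^{-\alpha}X(Re^{i\theta})$ tends to the one computed with $c=|x|^{-2s}$ in the unit disk. The increment bound gives tightness. Equation (\ref{global}) then proves convergence of the profile, and shows that
\[
a_l+ib_l=-\frac2\pi\int_{B_R}G(x)\Big(\frac xR\Big)^l\Big(\lambda_l-\mu_l\frac{R^2}{|x|^2}\Big)d^2x+o(R^{1+\alpha}).
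\]
Rotational invariance makes the limiting Gaussian coefficients independent. For $\tau<1$, the $l$th Fourier coefficient of $|1-\tau e^{i\theta}|^{-2s}$ is $\sum_ns_ns_{n+l}\tau^{2n+l}$. With $f(\rho)=\lambda_l\rho^l-\mu_l\rho^{l-2}$ we obtain
\[
z_l^2=16\int_0^1d\rho\,\rho^{1+2\alpha}f(\rho)\int_0^1d\tau\,\tau f(\tau\rho)\sum_ns_ns_{n+l}\tau^{2n+l}.
\]
Integration term by term gives Eq.~(\ref{spec}).

Next take $|y|=|y'|$ and $d=|y-y'|$, with $1\ll d\ll|y|$, and rescale by $d$. By Eq.~(\ref{K}), the kernel of $X(y)-X(y')$ converges in $L^q$ to the increment of a half-plane kernel. At depth $x_2$, the lateral Fourier transform of that kernel is $(\lambda-\mu|\xi_1|x_2)e^{-|\xi_1|x_2}$. The Fourier transform of $|x|^{-2s}$ is $\pi4^\alpha\Gamma(\alpha)|\xi|^{-2\alpha}/\Gamma(s)$. The limiting spectral density along the front is therefore
\[
\frac{\pi4^\alpha\Gamma(\alpha)}{\Gamma(s)}\int\frac{d\xi_2}{2\pi}\,\frac{(\lambda-\mu)^2\xi_1^2+\lambda^2\xi_2^2}{|\xi|^{4+2\alpha}}
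=\frac{\Gamma(2\alpha)\sin\pi\alpha}{\alpha}\,\frac D{|\xi_1|^{1+2\alpha}},\qquad
D=\frac{\lambda^2+(1+2\alpha)(\lambda-\mu)^2}{2+2\alpha}.
\]
Integrating against $(1-\cos\xi_1d)/\pi$ gives $\langle[X(y)-X(y')]^2\rangle\sim Dd^{2\alpha}/(2\alpha^2)$. The variance within a window is half the mean squared increment over pairs of its points. Its expectation is thus asymptotic to $DL^{2\alpha}/[2\alpha^2(2\alpha+1)(2\alpha+2)]=A^2L^{2\alpha}$.

To pass to a single sample, we must allow for the dependence of $r_0$ on the disorder. We do so by treating all radii at once. On a fixed circle, consider two increments of $X$ in windows that lie $n\gg1$ places apart. Split each kernel at distance $\sqrt nL$ from its window. By Eq.~(\ref{K}), the outer parts have $L^q$ norm at most $CL^\alpha n^{-s/2}$. The inner parts have $L^1$ norm at most $CL\ln n$, and are separated by a distance of order $nL$. The covariance of the increments is therefore at most $CL^{2\alpha}n^{-s/2}$.

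Group the windows into blocks of $m$ to $2m$ neighbors, with $m=\lceil R^{\varepsilon\gamma/2}\rceil$. By Wick's theorem, the block average of the squared width of $X$ has variance at most $CL^{4\alpha}m^{-s}$. It is quadratic in a Gaussian field, so by hypercontractivity its deviation from its mean is $\lesssim L^{2\alpha}m^{-s/2}$. There are only polynomially many choices of $N$, of the block, and of an integer radius in $[R/2,2R]$. The deviation is thus $o(L^{2\alpha})$ for all of them, almost surely.

Finally, apply Eq.~(\ref{local}) in each block, with $d$ of order $mL$, and round $r_0$ to an integer. The error is $O_*((mL)^{\alpha(1-\gamma)})=o(L^\alpha)$, and $r_0/R\to1$. Averaging over the blocks completes the proof of Eq.~(\ref{main}).

Let us compare these results with Ref.~\cite{lin}. At fixed $\Delta\theta$, $w/R^\alpha$ converges in law to a variable of mean square
\[
\sum_{l\ge1}z_l^2\Big[\frac14-\frac{\sin^2(l\Delta\theta/2)}{(l\Delta\theta)^2}\Big].
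\]
This is the width formula of that paper, with the spectrum now determined. The growth exponent in $w\sim t^\beta$ is $\beta=\alpha/2$ at constant flux and $\beta=\alpha$ at constant front speed, for every fixed $\Delta\theta$.

The spectrum also simplifies. Gauss's hypergeometric sum gives
\[
S_{l,1}=\frac{\Gamma(2\alpha)\,\Gamma(l+1-\alpha)}{\Gamma(1-\alpha)\Gamma(1+\alpha)\Gamma(l+1+\alpha)},\qquad
\frac{S_{l,0}}{S_{l,1}}=1+\frac{2\alpha}{(1+\alpha)l}+O(l^{-2}).
\]
The second relation uses $1/j=1/(j+1)+1/[(j+1)(j+2)]+O(j^{-3})$. Hence $z_l^2\sim4DS_{l,1}/l\propto l^{-1-2\alpha}$, which reproduces the half-plane density by an independent route. The circular geometry thus affects only the low modes. For $\alpha=1/2$ and $\mu=0$ we have
\[
\zeta_l^2=\frac{8\lambda^2R^3}{\pi(l+\frac12)(l+\frac32)}.
\]
At constant flux $\zeta_l$ then behaves as $t^{3/4}/l$. Lin \emph{et al.} fitted $1/(0.2+l+0.005l^2)$, with a time exponent between $0.8$ and $1.1$. The resemblance is only suggestive. They did not report the correlations of their packing, and their exponent varied with the flux, which Eq.~(\ref{obs}) cannot produce.

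Ref.~\cite{lin} also used an accelerating injection that keeps the front speed constant. For this protocol we can include capillarity. Let $\Omega'$ be any piecewise smooth Darcy flow, initially empty, with the same medium and injection. Assume only that its front never recedes and that its pressure obeys $|p'|\le P_c$ on the front, after subtraction of a constant. This pressure may depend on position, curvature, and history. Then, for every test function $\psi$,
\begin{equation}
\Big|\int\phi(1_{\Omega'}-1_\Omega)\psi\Big|\le R\sqrt{2\pi\Lambda P_ct}\;\|\nabla\psi\|_{L^2}.\label{cap}
\end{equation}

The proof adapts the classical $H^{-1}$ contraction for nonlinear diffusion \cite{brezis}. Write $1_{\Omega'}\nabla p'=\nabla\hat p+W$, where $\hat p=(p'-P_c)_+1_{\Omega'}$. Let $V\ge0$ be the normal velocity. Testing the pressure equation with $(P_c-p')_+$ gives
\[
\int k|W|^2=\oint_{\partial\Omega'}(P_c-p')\phi V\le2P_cQ.
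\]
Let $\mathcal Lv=\phi(1_{\Omega'}-1_\Omega)$ and $I=\int k|\nabla v|^2$, which is finite because the two volumes agree. Subtracting the two conservation laws, we find
\[
\frac12\frac{dI}{dt}=-\int\phi(1_{\Omega'}-1_\Omega)(\hat p-p)+\int k\nabla v\cdot W\le\sqrt{2P_cQI}.
\]
The first integrand is nonnegative, since $\hat p$ and $p$ are nonnegative and vanish outside their own regions. Hence $\sqrt I\le\int_0^t\sqrt{2P_cQ}\,dt\le R\sqrt{2\pi P_ct}$, which gives Eq.~(\ref{cap}).

Such a front need not be a graph, so we measure its modes by the excess volume, $(2/\pi)\int\phi(1_{\Omega'}-1_{B_R})\psi$. Here $\psi$ is $e^{il\theta}$ times a fixed smooth annular cutoff in $|x|/R$, equal to one near $|x|=R$. For $\Omega$ itself this quantity is $a_l+ib_l+o(R^{1+\alpha})$, by the argument for Eq.~(\ref{sector}). Since $\|\nabla\psi\|_{L^2}$ does not depend on $R$, the modes of $\Omega'$ have the spectrum (\ref{spec}) whenever $P_ct=o(R^{2\alpha})$.

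At constant front speed $t\propto R$, so this holds for every fixed $P_c$ if $\alpha>1/2$. At constant flux the condition requires $P_c/Q\ll R^{-2s}$. We make no claim about the later, capillary-dominated stage, nor about the local law (\ref{main}) in the presence of capillary disorder.

In conclusion, we have derived the roughness of circular invasion from the nonlinear Darcy problem, for long-range correlated porosity and permeability of any finite contrast. The volume is conserved exactly, and the noise spectrum decays with the mode number, as Lin, Yun, and Hong observed. The width nevertheless follows an exact power law, so the absence of scaling is not a general property of circular fronts. The exponent depends only on the decay of the correlations. All other details of the medium enter the amplitude and the spectrum through $\lambda$ and $\mu$.

\end{document}
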